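\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
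\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Global solvability on symmetric spaces]
{Global solvability of invariant differential operators\\ on semisimple symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an invariant differential operator on a semisimple symmetric space $X=G/H$. On each series in the Plancherel decomposition of $X$, the operator acts by a polynomial in the continuous parameter. We assume that, with finitely many exceptions, the norms of these polynomials are bounded below by a negative power of the discrete parameter. We prove that $D$ is then surjective on $C^\infty(X)$ if and only if its transpose is injective on $C_c^\infty(X)$. Away from the walls, the assumption is also necessary for surjectivity. As an application we determine the exact range of Helgason's surjectivity theorem: all nonzero invariant differential operators on $X$ are surjective if and only if $X$ is split and its maximal compact subspace has rank at most one.
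\end{abstract}
\maketitle

\section*{Introduction}
\noindent
By the theorem of Ehrenpreis and Malgrange, every nonzero differential operator $D$ with constant coefficients on $X=\R^n$ is \emph{solvable}, that is,
\begin{equation}\label{eq:solv}
DC^\infty(X)=C^\infty(X).
\end{equation}
Helgason \cite{He73} proved (\ref{eq:solv}) for all nonzero invariant operators on a Riemannian symmetric space of the noncompact type. He lists the corresponding question for homogeneous spaces among the basic problems of the subject \cite[p.~275]{He84}. We study it here for the semisimple symmetric spaces $X=G/H$, where $H$ need not be compact.

By results of Malgrange and Tr\`eves, recalled in the introductions of \cite{BS93} and \cite{OP}, solvability amounts to the following two properties.
\begin{itemize}
\item[(S)] For $g\in C^\infty(X)$ and $\Omega\subseteq X$ compact, some $u\in C^\infty(X)$ satisfies $Du=g$ on $\Omega$.
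\item[(C)] The functions $u\in C_c^\infty(X)$ for which $D^tu$ is supported in a given compact set have their supports in a common compact set. Here $D^t$ is the transpose of $D$.
\end{itemize}
Property (C) is a support theorem, and Holmgren's uniqueness theorem gives access to it. In this way van den Ban and Schlichtkrull \cite{BS93} proved (C) for a large class of invariant operators on $G/H$, which they call regular. On a split space every nonzero invariant operator is regular. \'Olafsson and Pasquale \cite{OP}, whose article is our starting point, proved a support theorem for operators with hyperplane singularities and deduced (C) in the Riemannian case.

Much less is known about (S) when $H$ is not compact. Rauch and Wigner \cite{RW} proved solvability for the Casimir operator of a semisimple group, and Chang \cite{Ch} for the Laplace operator of $G/H$. Invariant fundamental solutions were constructed, under a hypothesis on a fundamental Cartan subspace, by Benabdallah and Rouvi\`ere \cite{BR} for groups and by Andersen \cite{An} for $GL(n,\C)/U(p,q)$. On a general $G/H$, the results of \cite{BS97} concern right-hand sides which are finite under a maximal compact subgroup $K$. To pass to all smooth functions one needs estimates which are uniform in the $K$-type.

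Our main result, Theorem \ref{thm:main}, proves solvability on every $G/H$ under a Diophantine condition on $D$, together with the necessary condition that $D^t$ be injective on $C_c^\infty(X)$. Theorem \ref{thm:converse} shows that the Diophantine condition is necessary for parameters away from the walls. Together they give a necessary and sufficient condition for all operators whose principal symbol is nondegenerate at the walls (Theorem \ref{thm:iff}). We do not obtain such a condition for the remaining operators; see Remark \ref{rem:walls}. The two theorems do suffice to decide on which spaces Helgason's theorem holds.

\begin{Thm}\label{thm:spaces}
Every nonzero invariant differential operator on $G/H$ is solvable if and only if $G/H$ is split and the compact symmetric space $K/(K\cap H)$ has rank at most one.
\end{Thm}

In particular, regularity does not imply solvability. The next example, justified in Section \ref{sec:operators}, shows that arithmetic conditions cannot be avoided.

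\begin{Ex}\label{ex:hyp}
Let $X_1$ be the one-sheeted hyperboloid in $\R^3$. Shift and normalize its Laplace operator so that the $L^2$-eigenvalues are the squares of the odd integers. On the split space $X_1\times X_1$ consider $D=\Delta_1-a^2\Delta_2$, where $\Delta_j$ is this operator on the $j$-th factor. Then $D$ is solvable for $a=2$ and for $a=\sqrt2$, but not for $a=1$.
\end{Ex}

The proof carries out the division argument of Ehrenpreis and Malgrange inside the Plancherel formula of Delorme \cite{De} and van den Ban--Schlichtkrull \cite{BS05}. We show that all terms of this formula extend holomorphically to one tube, with bounds polynomial in the discrete parameter. The extension uses a functional equation obtained from a finite-dimensional representation. This device is that of \cite{VW,Ba92,CD}, where the inducing representation is fixed; the point here is uniformity in that representation. Series on which $D$ vanishes identically need a separate deformation argument. The converse uses a variant of the functions of Flensted-Jensen \cite{FJ}.

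Section \ref{sec:setting} fixes the notation and states the results we quote. The main theorems are stated and proved in Section \ref{sec:main}. Section \ref{sec:operators} applies them to particular classes of operators, and Section \ref{sec:spaces} contains the proof of Theorem \ref{thm:spaces}.

\section{Notation and setting}\label{sec:setting}

\subsection{Symmetric spaces and invariant operators}
Let $G$ be a connected semisimple linear Lie group with an involution $\sigma$, and let $H$ be an open subgroup of $G^\sigma$. Put $X=G/H$ and $o=eH$. Let $\theta$ be a Cartan involution commuting with $\sigma$, and $K=G^\theta$. The eigenspace decompositions for $\sigma$ and $\theta$ are $\fg=\fh\oplus\fq=\fk\oplus\fp$. We identify subspaces with their duals by the Killing form $\inner\cdot\cdot$, extended bilinearly, and we fix a Hermitian norm $|\cdot|$ invariant under $K$. The map $(k,Z)\mapsto k\exp Z\cdot o$ identifies $K\times_{K\cap H}(\fp\cap\fq)$ with $X$. We call $K\cdot o=K/(K\cap H)$ the \emph{core} of $X$.

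A \emph{Cartan subspace} is a maximal abelian subspace of $\fq$ consisting of semisimple elements. Fix a maximal abelian subspace $\fa_{\fq}$ of $\fp\cap\fq$. The space $X$ is \emph{split} if $\fa_\fq$ is a Cartan subspace.

Let $\D(X)$ be the algebra of $G$-invariant differential operators. The Harish-Chandra isomorphism assigns to $D\in\D(X)$ an $H$-invariant polynomial $p_D$ on $\fq_\C$. Such polynomials correspond, by restriction, to the Weyl group invariant polynomials on any complexified Cartan subspace. Our normalization is that $D$ acts on a finite-dimensional submodule of $C^\infty(X)$ with highest weight $\eta$ by $p_D(\eta+\rho_0)$, where $\rho_0$ is the half sum of the positive roots with multiplicities. Then $p_{D^t}(\lambda)=p_D(-\lambda)$. The top homogeneous part $p_D^0$ is the principal symbol of $D$, up to a constant factor. As in \cite{BS93}, the operator $D$ is \emph{regular} if $p_D^0$ does not vanish identically on $\fa_\fq$.

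\subsection{The series of representations}
Let $P$ run over the finitely many $\sigma\theta$-stable parabolic subgroups containing $\exp\fa_\fq$, including $G$. Write $P=MAN$, where $MA=P\cap\theta P$, the Lie algebra $\fa$ of $A$ is the part of $\fa_\fq$ which is central in $\fm+\fa$, and $\fm\perp\fa$. Let $\rho\in\fa^*$ be half the trace of $\fa$ on $\fn$, and put $Y=M/(M\cap H)$. If $P$ is minimal, then $\fa=\fa_\fq$ and $Y$ is compact.

The orbit $P\cdot o$ is open and diffeomorphic to $N\times A\times Y$. For a function $v$ on $Y$ and $\nu\in\fa_\C^*$, put
\[
\psi_\nu[v](nam\cdot o)=a^{\rho-\nu}v(m),\qquad \psi_\nu[v]=0\ \text{ outside }P\cdot o .
\]
On the open orbit we have
\begin{equation}\label{eq:Dnu}
D\psi_\nu[v]=\psi_\nu[D_\nu v],
\end{equation}
where $D_\nu\in\D(Y)$ is the operator with polynomial $p_D(\,\cdot+\nu)$.

Decompose the discrete part of $L^2(Y)$ into an orthogonal sum of irreducible subspaces $\xi$, each consisting of joint eigenfunctions of $\D(Y)$ \cite{Ba87}. Let $\Xi$ be the set of these summands, for all $P$. We call $\xi$ \emph{minimal} if $P$ is minimal. We quote the following from Oshima and Matsuki \cite{OM}; for the last assertion see also \cite{KO}.

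\smallskip\noindent
(F1) \emph{If $Y$ has discrete series, then $\fm\cap\fq$ has a Cartan subspace $\ft\subseteq\fk$. The algebra $\D(Y)$ acts on $\xi$ by evaluation at a point $\Lambda_\xi\in i\ft^*$, which can be chosen so that
\begin{equation}\label{eq:lattice}
\Lambda_\xi+\tfrac12\sum_{\inner\alpha{\Lambda_\xi}>0}(\dim\fp_\alpha-\dim\fk_\alpha)\,\alpha
\end{equation}
defines a character of the torus $\exp\ft$ trivial on $H\cap\exp\ft$. The number of $\xi$ with a given parameter is bounded.}
\smallskip

Here $\fk_\alpha$ and $\fp_\alpha$ are the weight spaces of $\ft$ in $(\fm\cap\fk)_\C$ and $(\fm\cap\fp)_\C$. The sum is unchanged if they are taken in $\fk_\C$ and $\fp_\C$, since $\theta$ fixes $\ft$ and exchanges $\fn$ with $\bar\fn=\theta\fn$. We fix one $\ft$ for each $P$. Then $\ft+\fa$ is a Cartan subspace of $\fq$. By (F1), the inner products of the $\Lambda_\xi$ with roots are rational with bounded denominators, and $\sum_\xi(1+|\Lambda_\xi|)^{-j}$ converges for large $j$. We write
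\[
w_\xi(\nu)=1+|\Lambda_\xi|+|\nu| .
\]

\subsection{The Plancherel formula}
For $u\in C_c^\infty(X)$ define $\cF_\xi u(\nu)\in L^2(K;\xi^*)$ by
\[
\cF_\xi u(\nu)(k)(h)=\int_Xu(kx)\,\psi_\nu[h](x)\,dx,\qquad k\in K,\ h\in\xi .
\]
The integral converges when $\re\nu$ is sufficiently dominant, and it extends meromorphically in $\nu$ \cite{CD}. The map $u\mapsto\cF_\xi u(\nu)$ is equivariant, with values in the representation induced from $\xi^*\otimes e^\nu$. By (\ref{eq:Dnu}),
\begin{equation}\label{eq:mult}
\cF_\xi(D^tu)(\nu)=p_D(\Lambda_\xi+\nu)\,\cF_\xi u(\nu).
\end{equation}
For this induced representation, let $\mu_\xi(\nu)^{-1}$ be the scalar obtained by composing the standard intertwining operators from $P$ to $\theta P$ and back. The Plancherel theorem \cite{De,BS05} reads as follows.

\smallskip\noindent
(F2) \emph{There are constants $c_P\geq0$ such that for $u,u'\in C_c^\infty(X)$,}
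\[
(u,u')_{L^2}=\sum_{\xi\in\Xi}\int_{i\fa^*}d_\xi(\nu;u,u')\,d\nu,\qquad
d_\xi(\nu;u,u')=c_P\,\mu_\xi(\nu)\big(\cF_\xi u(\nu),\cF_\xi u'(-\bar\nu)\big).
\]
\emph{For almost all imaginary $\nu$, the form $d_\xi(\nu;\cdot,\cdot)$ is $G$-invariant and positive semidefinite.}
\smallskip

The formula is usually written with normalized $H$-fixed vectors and with all open $P$-orbits \cite{Ba05}. Undoing the normalization produces the factor $\mu_\xi$. Conjugating $P$ by the normalizer of $\fa_\fq$ in $K$ moves each open orbit to the one through $o$.

By a \emph{standard product} we mean a polynomial in $\nu$, depending on $\xi$, which is a product of a bounded number of factors $\inner\beta\nu+c$. Here $\beta$ lies in a fixed finite subset of $\fa^*\setminus\{0\}$, the number $c$ is rational with bounded denominator, and $|c|\leq Cw_\xi(0)$. All these bounds are to be independent of $\xi$.

\smallskip\noindent
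(F3) \emph{There are standard products $q_\xi$, and constants $C,\ell$ independent of $\xi$, such that $q_\xi\mu_\xi$ is holomorphic and bounded by $Cw_\xi(\nu)^\ell$ for $|\re\nu|<1$.}
\smallskip

This is read off from the product formula for $\mu_\xi$; see \cite[\S10.5]{Wa}. Indeed, embed $\xi^*$ in a principal series of $M$ induced from a minimal parabolic subgroup, with continuous parameter $\lambda_0$. The inducing data are constrained by the infinitesimal character. So, by (F1), they are $O(w_\xi(0))$ and rational with bounded denominators. The function $\mu_\xi$ is a product of rank-one factors, one for each indivisible restricted root $\alpha$ in $\fn$, and these roots are nonzero on $\fa$. Each factor is a polynomial in $\nu$ and the inducing data, taken from a finite list, multiplied by $1$ or by the tangent or cotangent of a fixed rational multiple of $\pi\inner{\lambda_0+\nu}\alpha$. We take $q_\xi$ to cancel the poles in $|\re\nu|<2$.

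We also use two theorems of van den Ban and Schlichtkrull. Put
\[
X_r=K\exp\{Z\in\fp\cap\fq:|Z|\leq r\}\cdot o .
\]

\noindent
(F4) \cite{BS97} \emph{If $u\in C_c^\infty(X)$ and $\cF_\xi u=0$ for all minimal $\xi$, then $u=0$. This also holds for reductive symmetric spaces, such as $A\times Y$.}

\smallskip\noindent
(F5) \cite{BS93} \emph{If $D$ is regular, $u\in C_c^\infty(X)$ and $\supp Du\subseteq X_r$, then $\supp u\subseteq X_r$.}

\subsection{Function spaces and Diophantine operators}
The letter $\Omega$ will denote one of the sets $X_r$, and $C_\Omega^\infty$ the space of smooth functions supported in $\Omega$. Let $\|u\|_\ell$ be the sum of the norms $\|Zu\|_{L^2}$, where $Z$ runs over a basis of the elements of degree at most $\ell$ in $U(\fg)$. On $C_\Omega^\infty$ these are equivalent to the usual Sobolev norms. The constants $C$ and $\ell$ may increase from line to line.

\begin{Def}
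For $D\in\D(X)$ and $\xi\in\Xi$ put
\[
[D]_\xi=\max\{|p_D(\Lambda_\xi+\nu)|:\nu\in\fa_\C^*,\ |\nu|\leq1\}.
\]
We say that $D$ is \emph{Diophantine on} a subset $\Xi'\subseteq\Xi$ if there is an $\ell$ such that $[D]_\xi\geq w_\xi(0)^{-\ell}$ for all but finitely many $\xi\in\Xi'$. If $\Xi'=\Xi$, we call $D$ \emph{Diophantine}.
\end{Def}

Thus $[D]_\xi=0$ means that $p_D$ vanishes on $\Lambda_\xi+\fa_\C^*$. We shall divide by polynomials using the classical inequality
\begin{equation}\label{eq:malgrange}
|g(\nu)|\max_{|z|\leq1}|q(\nu+z)|\leq C\max_{|z|\leq\varepsilon}|(qg)(\nu+z)| .
\end{equation}
Here $g$ is holomorphic, possibly vector valued, $q$ is a polynomial, and $C$ depends only on $\varepsilon$, the dimension and the degree of $q$. See \cite[\S7.3]{Ho}.

\section{The solvability theorem}\label{sec:main}

\begin{Thm}[Solvability theorem]\label{thm:main}
For a Diophantine operator $D\in\D(X)$ the following are equivalent:
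\begin{enumerate}
\item[(a)] $DC^\infty(X)=C^\infty(X)$;
\item[(b)] $D^t$ is injective on $C_c^\infty(X)$;
\item[(c)] $[D]_\xi\neq0$ for every minimal $\xi$.
\end{enumerate}
They hold if $D$ is regular. If $[D]_\xi\neq0$ for every $\xi\in\Xi$, then $D$ also has an $H$-invariant fundamental solution.
\end{Thm}

We shall deduce this from an a priori estimate.

\begin{Thm}\label{thm:estimate}
Let $D$ be Diophantine and satisfy {\rm(c)}. For each $\Omega$ there are $C,\ell$ such that
\[
\|u\|_0\leq C\|D^tu\|_\ell,\qquad u\in C_\Omega^\infty .
\]
\end{Thm}

For $\kappa>0$, let $\Xi_\kappa$ be the set of those $\xi$ for which $\ft$ is maximal abelian in $\fk\cap\fq$ and $|\inner{\Lambda_\xi}\alpha|\geq\kappa|\Lambda_\xi|$ for all nonzero weights $\alpha$ of $\ft$ in $\fg_\C$.

\begin{Thm}\label{thm:converse}
If $D\in\D(X)$ is solvable, then $D$ is Diophantine on $\Xi_\kappa$ for every $\kappa>0$.
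\end{Thm}

The plan is as follows. We first prove the support property (C), which reduces solvability to Theorem \ref{thm:estimate}. To prove that theorem, we bound each term of the Plancherel formula for $\|u\|_0^2$ in terms of $D^tu$. For all but finitely many $\xi$ this is done by dividing in (\ref{eq:mult}), once the terms have been continued off the imaginary axis. For the other $\xi$ the polynomial in (\ref{eq:mult}) may be zero. There we solve $D\psi=\psi_\nu[h]$ for $\re\nu$ large, and return to the imaginary axis by the three lines theorem.

\subsection{Supports and reduction to the estimate}For a $K$-type $\delta$, let $\cM_\delta$ be the space of distributions of type $\delta$ supported on the core. Choose operators, $\dim\fa_\fq$ in number, whose principal symbols restrict to a homogeneous system of parameters on $\fa_{\fq,\C}$. This is possible because the invariants of positive degree have no common zero there other than $0$. Let $\mathbb B$ be the algebra these operators generate. The restricted symbols are algebraically independent, so every nonzero element of $\mathbb B$ is regular.

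\begin{Lemma}\label{lem:finite}
The $\mathbb B$-module $\cM_\delta$ is finitely generated. The corresponding statement holds for $Y$.
\end{Lemma}
\begin{proof}
Filter $\cM_\delta$ by the order transversal to the core. The graded space has the form $(S(\fp\cap\fq)\otimes E)^{K\cap H}$ with $\dim E<\infty$. An invariant operator acts on it through multiplication by the restriction of its principal symbol to $\fp\cap\fq$. This space is finitely generated over $S(\fp\cap\fq)^{K\cap H}$. By Chevalley's restriction theorem, the latter ring is finite over the ring generated by the chosen symbols.
\end{proof}

The first assertion of the next proposition is essentially contained in \cite{BS97}.

\begin{Prop}\label{prop:support}
For any $D\in\D(X)$, conditions {\rm(b)} and {\rm(c)} are equivalent. If they hold, and $u\in C_c^\infty(X)$ satisfies $\supp D^tu\subseteq X_r$, then $\supp u\subseteq X_r$.
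\end{Prop}
\begin{proof}
By (F4) and (\ref{eq:mult}), (c) implies (b). Conversely, let $[D]_\xi=0$ with $\xi$ minimal. Choose a $K$-finite $u\in C_c^\infty(X)$ with $\cF_\xi u\neq0$. Only finitely many minimal $\xi'$ have $\cF_{\xi'}u\neq0$. The images of the spaces $\Lambda_{\xi'}+\fa_{\fq,\C}^*$ in the spectrum of $\D(X)$ are closed, irreducible and of equal dimension. Hence there is a $D'$ with $[D']_\xi\neq0$ and $[DD']_{\xi'}=0$ for all these $\xi'$. Then $(D')^tu$ is nonzero, and $D^t$ annihilates it by (F4).

Now assume (b). By convolution on $G$, the operator $D^t$ is injective on compactly supported distributions, hence on $\cM_\delta$. On this space it satisfies a monic equation over $\mathbb B$, by Lemma \ref{lem:finite}. Cancelling powers of $D^t$, we may assume that the constant term is nonzero. So there are $D'\in\D(X)$ and $0\neq B\in\mathbb B$ such that $E=D'D^t-B$ annihilates $\cM_\delta$.

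If $v$ is analytic and of the type dual to $\delta$, then $E^tv$ vanishes to infinite order on the core, so $E^tv=0$. Analytic functions are dense. Therefore $E$ annihilates the component $u_\delta$ of $u$. It follows that $\supp Bu_\delta\subseteq X_r$, and (F5) gives $\supp u_\delta\subseteq X_r$. This holds for every $\delta$.
\end{proof}

\begin{proof}[Proof that Theorem \ref{thm:estimate} implies the equivalences in Theorem \ref{thm:main}]
Clearly (a) implies (b), and a regular operator satisfies (c). By Proposition \ref{prop:support}, it remains to deduce (S) from (c). We may assume that $g\in C_c^\infty(X)$. By the theorem of Dixmier and Malliavin \cite{DM}, $g$ is a finite sum $\sum\varphi_j*g_j$ with $\varphi_j\in C_c^\infty(G)$ and $g_j\in L^2(X)$. The estimate and the Hahn--Banach theorem give distributions $u_j$ with $Du_j=g_j$ in the interior of an arbitrarily large $X_r$. The smooth function $\sum\varphi_j*u_j$ then solves the equation on the given compact set.
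\end{proof}

\subsection{Uniform continuation of the Plancherel formula}
Fix $P$ with a discrete series. We assume $P\neq G$ in the next two lemmas, since otherwise there is nothing to continue.

For $x=gH$ put $\tau(x)=\Ad(g\sigma(g)^{-1})$. Let $\mathcal O$ be the algebra generated by the matrix entries of $\tau$. It is the algebra of regular functions on the complex symmetric space of adjoint type. Let $f(x)$ be the determinant of the compression of $\tau(x)$ to $\bar\fn$, relative to $\fg=\bar\fn\oplus\fm\oplus\fa\oplus\fn$. Since
\begin{equation}\label{eq:gauss}
\tau(nam\cdot o)=\Ad\big(n\cdot a^2m\sigma(m)^{-1}\cdot\sigma(n)^{-1}\big),
\end{equation}
we have $f(nam\cdot o)=a^{-\omega}$ with $\omega=4\rho$. For $y\in Y\subseteq X$ put $|y|=\|\tau(y)\|$. A function $v$ on $Y$ has \emph{growth $r$} if $|Zv(y)|\leq C_Z|y|^r$ for all $Z\in U(\fm)$.

\begin{Lemma}\label{lem:conv}
Let $r,j,R$ be given. For all sufficiently large $s$, and $|\re\nu-s\omega|\leq R$, we have
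\[
\int_\Omega|\psi_\nu[v]|\,dx\leq C\Big(\int_Y|v(y)|^2|y|^{-r}\,dy\Big)^{1/2},
\]
where $C$ does not depend on $v$ or $\nu$. If $v$ has growth $r$, then $\psi_\nu[v]\in C^j(X)$.
\end{Lemma}
\begin{proof}
The condition $f(x)\neq0$ says that $\tau(x)$ lies in the big Bruhat cell for $P$, and this forces the $P$-orbit of $x$ to be open. Hence $f$ vanishes on the boundary of $P\cdot o$. The three factors in (\ref{eq:gauss}) are regular functions on the big cell, so their entries belong to $\mathcal O[1/f]$. It follows that for some $\gamma>0$,
\[
f(x)\leq C\big(\|\Ad n\|\,\|\Ad a\|\,|y|\big)^{-\gamma},\qquad x=na\cdot y\in\Omega .
\]
The invariant measure is $a^{-2\rho}dn\,da\,dy$, and volumes grow polynomially in these three norms. As $\psi_\nu[v]=f^s\psi_{\nu-s\omega}[v]$, the inequality follows from that of Cauchy and Schwarz.

Since $\fg=\fm+\fa+\fn+\fh$, a derivative on $X$ at $g\cdot o$, with $g\in P$, is a combination of derivatives along $P$ with coefficients bounded by a power of $\|\Ad g\|$. So, for large $s$, the derivatives of $\psi_\nu[v]$ of order at most $j$ are locally $O(f^2)$. This proves the last assertion.
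\end{proof}

Let $\Delta=\Delta^t$ be the operator with $p_\Delta(\lambda)=\inner\lambda\lambda$.

\begin{Lemma}\label{lem:funct}
There are $f^-\in\mathcal O$ and polynomials $Q(\lambda,z)$ and $b(\lambda)$, where $\lambda\in(\ft+\fa)_\C^*$ and $z\in\C$, such that
\begin{equation}\label{eq:funct}
Q(\Lambda_\xi+\nu,\Delta)\big(f^-\psi_\nu[h]\big)=b(\Lambda_\xi+\nu)\,\psi_{\nu-\omega}[h]
\end{equation}
on $P\cdot o$, for all $\xi$ belonging to $P$, all smooth $h\in\xi$ and all $\nu$. For each fixed $j\in\Z$, the polynomial $\nu\mapsto b(\Lambda_\xi+\nu+j\omega)$ is a standard product.
\end{Lemma}
\begin{proof}
Order the roots of $\ft+\fa$ so that those in $\fn_\C$ are positive. Let $W_M$ be the Weyl group of the roots in $\fm_\C$; it fixes $\omega$. The module $\mathcal O$ is a multiplicity-free sum of spherical modules $V_\eta$, where the highest weight $\eta$ runs over a semigroup $\Gamma$. Let $f_\eta\in V_\eta$ be the highest weight vector with $f_\eta(o)=1$. Then $f_\eta f_{\eta'}=f_{\eta+\eta'}$ and $f=f_\omega$.

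Give $\mathcal O$ the $L^2$-inner product of the compact real form. Let $f^-$ be the element which is the complex conjugate of $f$ on that form. Both $f$ and $f^-$ are annihilated by $\fm$. Let $\mathcal B$ be the set of weights of $\ft+\fa$ in $V_\omega^*$. For $\eta\in\omega+\Gamma$ we have
\[
f^-f_\eta\in\bigoplus_{\beta\in\mathcal B}V_{\eta+\beta}.
\]
The component in $V_{\eta-\omega}$ has weight $\eta-\omega$. Multiplication by $f^-$ is adjoint to multiplication by $f$, so this component is $\|f_\eta\|^2\|f_{\eta-\omega}\|^{-2}f_{\eta-\omega}$.

Put $\lambda=\eta+\rho_0$. Let $\mathbf c$ be Harish-Chandra's $c$-function for our root system, with $\mathbf c(\rho_0)=1$. For a unit highest weight vector and a unit spherical vector in $V_\eta$, the squared modulus of the inner product is $\mathbf c(\lambda)$. Schur orthogonality thus gives $\|f_\eta\|^{-2}=\mathbf c(\lambda)\dim V_\eta$. Vretare's formula states that
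\[
\dim V_\eta=\lim_{\zeta\to\rho_0}\frac{\mathbf c(\zeta)\mathbf c(-\zeta)}{\mathbf c(\zeta+\eta)\mathbf c(-\zeta-\eta)} .
\]
For both facts see \cite[Ch.~III, \S9]{He08}. Hence $\|f_\eta\|^2\|f_{\eta-\omega}\|^{-2}$ is the value at $\lambda$ of
\[
\frac{\mathbf c(-\lambda)}{\mathbf c(\omega-\lambda)}=\frac{b_1(\lambda)}{b_2(\lambda)} .
\]
By the Gindikin--Karpelevich formula, $b_1$ and $b_2$ are constant multiples of $W_M$-invariant products of factors $\inner\lambda\alpha+c$, where $\alpha$ is a root in $\fn_\C$ and $c\in\mathbb Q$. Define
\begin{align*}
Q(\lambda,z)&=b_2(\lambda)\prod_{\beta\in\mathcal B\setminus\{-\omega\}}\big(z-p_\Delta(\lambda+\beta)\big),\\
b(\lambda)&=b_1(\lambda)\prod_{\beta\in\mathcal B\setminus\{-\omega\}}\big(p_\Delta(\lambda-\omega)-p_\Delta(\lambda+\beta)\big).
\end{align*}
These polynomials are $W_M$-invariant, and we have shown that
\begin{equation}\label{eq:funct2}
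Q(\lambda,\Delta)(f^-\psi)=b(\lambda)f^{-1}\psi
\end{equation}
for $\psi=f_\eta$. Both sides commute with $\fm$, so (\ref{eq:funct2}) holds for all $\psi\in V_\eta^N$.

A $W_M$-invariant polynomial in $\lambda$ defines an invariant operator on $A\times Y$, and hence an operator on $N$-invariant functions on $P\cdot o$. This operator acts on $V_\eta^N$ by evaluation at $\eta+\rho_0$, and on $\psi_\nu[h]$ by evaluation at $\Lambda_\xi+\nu$. In (\ref{eq:funct2}), replace $b$ and the coefficients of $Q$ by these operators, applied first to $\psi$. The difference of the two sides is then a differential operator on $N$-invariant functions, and it annihilates $f\mathcal O^N$. By (\ref{eq:gauss}), the algebra $\mathcal O^N$ contains local coordinates at every point of $A\times Y$. Thus $f\mathcal O^N$ realizes all finite jets, and the operator is zero. This proves (\ref{eq:funct}).

Finally, $p_\Delta(\lambda-\omega)-p_\Delta(\lambda+\beta)$ equals $-2\inner\lambda{\omega+\beta}$ plus a rational constant. It is not constant along $\fa^*$, because $|\beta|\leq|\omega|$ and $\beta\neq-\omega$ give $\inner\omega{\omega+\beta}>0$. After rescaling $Q$ and $b$ by a constant, the last assertion follows from (F1).
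\end{proof}

\begin{Prop}\label{prop:cont}
For each $R$ there are standard products $q_\xi$ such that, for $|\re\nu|<R$, the function $q_\xi\cF_\xi u$ is holomorphic and
\begin{equation}\label{eq:cont}
\|q_\xi(\nu)\cF_\xi u(\nu)\|\leq Cw_\xi(\nu)^\ell\|u\|_\ell,\qquad u\in C_\Omega^\infty .
\end{equation}
The constants do not depend on $\xi$.
\end{Prop}
\begin{proof}
For $P=G$ this is clear. Otherwise choose an integer $s$ as in Lemma \ref{lem:conv} with $r=0$, and put $q_\xi(\nu)=\prod_{j=1}^sb(\Lambda_\xi+\nu+j\omega)$.

A smooth vector $h\in\xi$ has some growth $r$, by Sobolev's lemma. Far out in the direction of $\omega$, identity (\ref{eq:funct}) therefore holds on all of $X$. Applying it $s$ times and integrating by parts, we get
\[
q_\xi(\nu)\,\cF_\xi u(\nu)(k)(h)=\int_XL_{\Lambda_\xi+\nu}\big(u(k\,\cdot)\big)\,\psi_{\nu+s\omega}[h]\,dx .
\]
Here $L_\lambda$ is a differential operator on $X$ which depends polynomially on $\lambda$ and does not depend on $\xi$ or $h$. By Lemma \ref{lem:conv}, the right side is holomorphic for $\nu$ in the union of the tubes $|\re\nu-t\omega|<R$, $t\geq0$, so the identity persists there. For $t=0$ it is bounded by $Cw_\xi(\nu)^\ell\|u\|_\ell\|h\|_{L^2(Y)}$.
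\end{proof}

\begin{Prop}\label{prop:density}
There is an $\varepsilon>0$ such that all the functions $d_\xi(\nu;u,u')$ are holomorphic for $|\re\nu|<2\varepsilon$. For each $j$ and $\Omega$ there are $C,\ell$ independent of $\xi$ such that, in this tube,
\[
|d_\xi(\nu;u,u')|\leq Cw_\xi(\nu)^{-j}\|u\|_\ell\|u'\|_\ell,\qquad u,u'\in C_\Omega^\infty .
\]
\end{Prop}
\begin{proof}
By (F3) and (\ref{eq:cont}), there is a standard product $q$ such that $qd_\xi$ is holomorphic and bounded by $Cw_\xi^\ell\|u\|_\ell\|u'\|_\ell$ for $|\re\nu|<1$. The denominators are bounded. So, for a small $\varepsilon$ independent of $\xi$, the factors $\inner\beta\nu+c$ of $q$ with $c\neq0$ are bounded away from zero on $|\re\nu|<4\varepsilon$.

Each factor with $c=0$ vanishes on a real hyperplane of $i\fa^*$. By (F2) and the Cauchy--Schwarz inequality, $d_\xi$ is integrable on $i\fa^*$. Hence it has no pole along such a hyperplane. These factors come from a finite set, and (\ref{eq:malgrange}) removes them. This gives the bound with a positive power of $w_\xi$.

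For any $j'$ there are finitely many $D_i\in\D(X)$ with $\sum_i|p_{D_i}(\lambda)|\geq(1+|\lambda|)^{j'}$ on $(\ft+\fa)_\C^*$. We apply the bound to the functions $D_i^tu$ and use (\ref{eq:mult}).
\end{proof}

\subsection{The exceptional series}
In this subsection $\xi$ is fixed, and constants may depend on it. We assume that $D$ satisfies (c).

\begin{Lemma}\label{lem:deform}
Let $h_0\in\xi$ be a nonzero vector of a single $(K\cap M)$-type. There are a polynomial $\pi\neq0$ on $\fa_\C^*$, and a polynomial map $v_0$ from $\fa_\C^*$ into a finite-dimensional space of functions on $Y$ of some growth $r$, such that
\[
D_\nu v_0(\nu)=\pi(\nu)h_0 .
\]
\end{Lemma}
\begin{proof}
Let $\cM$ be the space of distributions supported on the core of $Y$ whose type is dual to that of $h_0$. We let $\D(Y)$ act on $\cM$ by transposes. By Lemma \ref{lem:finite}, this module is finitely generated.

The minimal $\sigma\theta$-stable parabolic subgroups of $MA$ are the intersections of $MA$ with those of $G$ contained in $P$. They give the same compact spaces and the same parameters. So, by (c) and (F4), the transpose of the operator on $A\times Y$ with polynomial $p_D$ is injective on test functions, and hence on compactly supported distributions. The distributions on $A$ supported at $e$ form the ring $\C[\nu]$. Therefore $D_\nu^t$ is injective on $\cM\otimes\C[\nu]$, and also on $\cM'=\cM\otimes\C(\nu)$.

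Let $J$ be the maximal ideal of $\D(Y)$ annihilating $h_0$. The rule $D_\nu^tT\mapsto T(h_0)$ defines a $\C(\nu)$-linear form on $D_\nu^t\cM'$ which vanishes on $JD_\nu^t\cM'$. By the Artin--Rees lemma, it vanishes on $J^n\cM'\cap D_\nu^t\cM'$ for some $n$. So it extends to a linear form on the finite-dimensional space $\cM'/J^n\cM'$. Clearing denominators, we obtain $\pi\neq0$ and
\[
v_0\in(\cM/J^n\cM)^*\otimes\C[\nu]\quad\text{with}\quad D_\nu v_0(\nu)=\pi(\nu)h_0 .
\]
So far this is an identity between Taylor series along the core.

The coefficients of $v_0$ are finite under $K\cap M$ and under the center of $U(\fm)$. Thus they generate a Harish-Chandra module $E$ inside the space of such Taylor series. Evaluation at $o$ is a linear form on $E$ invariant under $\fm\cap\fh$ and $K\cap M\cap H$. By the automatic continuity theorem of van den Ban and Delorme \cite{BD}, such a form extends to a continuous $(M\cap H)$-invariant form on the smooth globalization of $E$ of moderate growth. The resulting matrix coefficients realize the elements of $E$ as analytic functions on $Y$, of a common growth $r$, with the prescribed Taylor series. The core meets every component of $Y$, so the identity holds everywhere.
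\end{proof}

\begin{Prop}\label{prop:exceptional}
There are $C,\ell$ and $0<\gamma\leq1$ such that
\[
\int_{i\fa^*}d_\xi(\nu;u,u)\,d\nu\leq C\|D^tu\|_\ell^\gamma\,\|u\|_\ell^{2-\gamma},\qquad u\in C_\Omega^\infty .
\]
\end{Prop}
\begin{proof}
Let $\mathcal S(M)$ be the space of functions on $M$ all of whose derivatives decrease faster than any power of $\|\Ad m\|$. By the Casselman--Wallach theorem \cite[Ch.~11]{Wa}, the map $\varphi\mapsto\varphi*h_0$ sends $\mathcal S(M)$ onto the space $\xi^\infty$ of smooth vectors. It is therefore open.

For $h=\varphi*h_0$ put $v(\nu)=\varphi*v_0(\nu)$. This function has growth $r$ and satisfies $D_\nu v(\nu)=\pi(\nu)h$. By openness, $\varphi$ can be chosen so that
\[
|v(\nu)(y)|\leq Cw_\xi(\nu)^\ell\,\|h\|_{\xi,\ell}\,|y|^r,
\]
where $\|h\|_{\xi,\ell}$ is a Sobolev norm of the representation $\xi$. Take $s$ large and $|\re\nu-s\omega|\leq2$. By Lemma \ref{lem:conv} and (\ref{eq:Dnu}), we have $D\psi_\nu[v(\nu)]=\pi(\nu)\psi_\nu[h]$ on $X$, and
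\[
|\pi(\nu)\,\cF_\xi u(\nu)(k)(h)|\leq Cw_\xi(\nu)^\ell\|D^tu\|_\ell\|h\|_{\xi,\ell}.
\]
Write $h=(1-\sum Z_i^2)^\ell h'$, where $(Z_i)$ is a basis of $\fm$. Then $\|h'\|_{\xi,\ell}\leq C\|h\|_{L^2}$. The map $h\mapsto\psi_\nu[h]$ commutes with $M$, so the derivatives can be moved onto $u$, where they commute with $D^t$. We conclude that
\begin{equation}\label{eq:far}
\|\pi(\nu)\cF_\xi u(\nu)\|\leq Cw_\xi(\nu)^\ell\|D^tu\|_\ell,\qquad|\re\nu-s\omega|\leq2 .
\end{equation}
If $P=G$, then $\nu=0$ and $\psi_\nu[v]=v$. The same argument applies, and (\ref{eq:far}) finishes the proof.

Otherwise take $q_\xi$ from Proposition \ref{prop:cont} with $R>2+s|\omega|$. For $|\re\nu|\leq2$, apply the three lines theorem to
\[
z\longmapsto e^{z^2}(\pi q_\xi\cF_\xi u)(\nu+z\omega),\qquad-1\leq\re z\leq s .
\]
Use (\ref{eq:cont}) on the left line and (\ref{eq:far}) on the right line, and then remove $\pi$ by (\ref{eq:malgrange}). With $\gamma=1/(s+1)$ this gives
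\[
\|q_\xi(\nu)\cF_\xi u(\nu)\|\leq Cw_\xi(\nu)^\ell\|D^tu\|_\ell^\gamma\|u\|_\ell^{1-\gamma},\qquad|\re\nu|<1 .
\]
Now repeat the proof of Proposition \ref{prop:density} with this bound in place of (\ref{eq:cont}) for the first argument, and integrate over $i\fa^*$.
\end{proof}

\subsection{End of the proof of the solvability theorem}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
If $D$ has order $n$, then
\begin{equation}\label{eq:shift}
\max_{|z|\leq1}|p_D(\Lambda_\xi+\nu+z)|\geq C^{-1}(1+|\nu|)^{-n}[D]_\xi .
\end{equation}
Suppose that $[D]_\xi\geq w_\xi(0)^{-\ell_0}$. Then (\ref{eq:mult}), (\ref{eq:malgrange}) and Proposition \ref{prop:density} give, for imaginary $\nu$ and any $j$,
\[
d_\xi(\nu;u,u)\leq Cw_\xi(\nu)^{n+\ell_0}\max_{|z|\leq\varepsilon}|d_\xi(\nu+z;D^tu,u)|
\leq Cw_\xi(\nu)^{-j}\|D^tu\|_\ell\|u\|_\ell .
\]
For large $j$ this can be integrated over $\nu$ and summed over $\xi$. For a suitable $\ell_0$ only finitely many $\xi$ remain, and Proposition \ref{prop:exceptional} applies to them. So (F2) yields, for each $\Omega$, some $\gamma\in(0,1)$ and $\ell$ with
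\begin{equation}\label{eq:holder}
\|u\|_0\leq C\|D^tu\|_\ell^\gamma\|u\|_\ell^{1-\gamma},\qquad u\in C_\Omega^\infty .
\end{equation}

It remains to remove the last factor. Use (\ref{eq:holder}) for a larger set, containing $\exp Z\cdot\Omega$ for all $|Z|\leq1$. Choose $n'$ with $n'\gamma>\ell(1-\gamma)$. Choose $\varphi\in C_c^\infty(\fg)$ with small support and integral one, whose moments of orders $1,\dots,n'$ vanish. Put
\[
S_ju(x)=\int_\fg\varphi(Z)\,u\big(\exp(2^{-j}Z)x\big)\,dZ,\qquad u_0=S_0u,\quad u_j=S_ju-S_{j-1}u .
\]
Then $u=\sum u_j$, and $S_j$ commutes with $D^t$. Differentiating the kernel gives $\|u_j\|_\ell\leq C2^{j\ell}\|u\|_0$. Taylor's formula gives $\|D^tu_j\|_\ell\leq C2^{-jn'}\|D^tu\|_{\ell+n'}$. Applying (\ref{eq:holder}) to each $u_j$ and summing, we obtain
\[
\|u\|_0\leq C\|D^tu\|_{\ell+n'}^\gamma\|u\|_0^{1-\gamma}.
\]
This is the required estimate.
\end{proof}

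\begin{proof}[Proof of the last assertion of Theorem \ref{thm:main}]
By \cite[Lemma 7.3.12]{Ho}, one can assign to each nonzero polynomial $q$ of bounded degree a probability measure $\beta_q$ on the ball $|z|\leq\varepsilon$ with the following properties. It depends continuously on $q$, it reproduces the value at $0$ of holomorphic functions, and $|q|\geq C^{-1}\max_{|z|\leq1}|q(z)|$ on its support. With $q=p_D(\Lambda_\xi+\nu+\cdot\,)$, set
\[
E(u,u')=\sum_\xi\int_{i\fa^*}\int\frac{d_\xi(\nu+z;u,u')}{q(z)}\,d\beta_q(z)\,d\nu .
\]
By (\ref{eq:shift}) and Proposition \ref{prop:density}, this is a continuous sesquilinear form. It is $G$-invariant, because the invariance of $d_\xi$ persists under analytic continuation. By (\ref{eq:mult}) and (F2), $E(D^tu,u')=(u,u')_{L^2}$. The kernel of $E$ is a $G$-invariant distribution on $X\times X$. Its restriction to $X\times\{o\}$ is an $H$-invariant fundamental solution of $D$.
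\end{proof}

\subsection{The converse}
Let $\ft$ be maximal abelian in $\fk\cap\fq$. Let $\fs$ be its centralizer in $\fp\cap\fq$, and let $\fa\subseteq\fs$ be maximal abelian. Then $\ft+\fa$ is a Cartan subspace. Fix a component $\mathcal C$ of the set of $\Lambda\in i\ft^*$ which are not orthogonal to any nonzero weight of $\ft$ in $\fg_\C$. This defines the positive weights. Let $\rho_\fg$ and $\rho_\fk$ be their half sums, with multiplicities, in $\fg_\C$ and in $\fk_\C$. Call $\Lambda\in\mathcal C$ \emph{integral} if
\[
\eta=\Lambda+\rho_\fg-2\rho_\fk
\]
defines a character of $\exp\ft$ trivial on $H\cap\exp\ft$. This is the expression (\ref{eq:lattice}). So Theorem \ref{thm:converse} follows from (F1) and the next proposition.

\begin{Prop}\label{prop:quasi}
Let $D$ be solvable, and let $\mathcal C'$ be a closed cone contained in $\mathcal C\cup\{0\}$. There is an $\ell$ such that, for all sufficiently large integral $\Lambda\in\mathcal C'$,
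\[
[D]_\Lambda:=\max\{|p_D(\Lambda+\nu)|:\nu\in\fa_\C^*,\ |\nu|\leq1\}\geq|\Lambda|^{-\ell}.
\]
\end{Prop}
\begin{proof}
By the open mapping theorem, some negative Sobolev norm of $u\in C_\Omega^\infty$ is bounded by $C\|D^tu\|_0$. Applying this to the functions $Zu$ with $Z\in U(\fg)$, we get
\begin{equation}\label{eq:nec}
|u(o)|\leq C\|D^tu\|_\ell,\qquad u\in C_{X_3}^\infty .
\end{equation}
We construct test functions for this inequality.

For large $\Lambda$ the weight $\eta$ is dominant. By the Cartan--Helgason theorem, it is the highest weight of an irreducible unitary representation $(\delta,V)$ of $K$ with a $(K\cap H)$-fixed vector. Let $K_0$ be the identity component of $K\cap H$. The $K_0$-fixed vectors form a line, which is therefore fixed pointwise by $K\cap H$. Let $v$ be a unit highest weight vector. The squared norm of $\int_{K_0}\delta(k)v\,dk$ is the $c$-function of the core at $\eta+\rho_\fk$. So it is at least a fixed negative power of $|\Lambda|$.

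Let $X^d$ be the Riemannian form of $X$, with tangent space $i(\fk\cap\fq)+(\fp\cap\fq)$ at its base point $o^d$. The group $H^d=K_0\exp i(\fk\cap\fq)\subseteq K_\C$ acts on $X^d$ and on $V$. Assume first that $H$ is connected. Flensted-Jensen's duality \cite{FJ} is a bijection between the smooth $K$-equivariant maps $F:X\to V$ and the smooth $H^d$-equivariant maps $F^d:X^d\to V$. It is determined by
\[
F(\exp Z\cdot o)=F^d(\exp Z\cdot o^d),\qquad Z\in\fp\cap\fq,
\]
and it commutes with $\D(X)\simeq\D(X^d)$.

The positive weights of $i\ft$ define a parabolic subgroup of the isometry group of $X^d$. Let $U$ be its unipotent radical. Each $x\in X^d$ is uniquely of the form
\[
x=n\exp T(x)\exp S(x)\cdot o^d,\qquad n\in U,\ T(x)\in i\ft,\ S(x)\in\fs .
\]
Choose $\chi\in C_c^\infty(\fs)$ supported in the unit ball, with $\chi(0)=1$. Put
\[
e(x)=e^{(\Lambda+\rho_\fg)(T(x))}\chi(S(x)),\qquad
F^d(x)=\int_{K_0}e(k^{-1}x)\,\delta(k)v\,dk .
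\]
The function $h\mapsto e(h^{-1}x)\delta(h)v$ on $H^d$ is right invariant under the Iwasawa nilpotent subgroup, and transforms under $\exp i\ft$ by the character $-2\rho_\fk$. Hence its integral over $K_0$ is invariant under left translations, and $F^d$ is $H^d$-equivariant. As in (\ref{eq:Dnu}), $D^te$ is obtained from $e$ by applying to $\chi$ an operator of bounded order which depends linearly on the polynomial $p_D(\Lambda+\cdot\,)$ on $\fa_\C^*$. The coefficients of this operator are $O([D]_\Lambda)$.

The function $B_\Lambda=-\Lambda\circ T$ is a positive multiple of a Busemann function. It is convex, vanishes at $o^d$, and the kernel of its Hessian at $o^d$ is the centralizer $i\ft+\fs$ of $\Lambda$. It is invariant under $\theta$, which preserves $U$ and fixes $\ft$. So it is even on each geodesic $\exp(tZ)\cdot o^d$ with $Z\in\fp\cap\fq$. Consequently
\[
B_\Lambda(\exp Z\cdot o^d)\geq0,\qquad\text{with equality only for }Z\in\fs .
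\]
The compact set of those $Z$ with $2\leq|Z|\leq3$ and $|S(\exp Z\cdot o^d)|\leq1$ does not meet $\fs$. On it we therefore have $B_\Lambda\geq c|\Lambda|$ for all $\Lambda\in\mathcal C'$, with a constant $c>0$.

Let $\zeta$ be a fixed smooth $K$-invariant function which is supported in $X_3$ and equals $1$ near $X_2$. Each differentiation of $F$, along $\fp\cap\fq$ or along $K$, costs a factor $O(|\Lambda|)$. Write $D^t(\zeta F)=\zeta D^tF+[D^t,\zeta]F$. The two bounds on $B_\Lambda$ give
\[
\|D^t(\zeta F)\|_\ell\leq C|\Lambda|^{\ell'}\big([D]_\Lambda+e^{-c|\Lambda|}\big).
\]
On the other hand, $F(o)=\int_{K_0}\delta(k)v\,dk$. Applying (\ref{eq:nec}) to the component of $\zeta F$ in the direction of $F(o)$ proves the proposition.

If $H$ is not connected, we construct $\zeta F$ on the quotient of $G$ by the identity component of $H$ and sum over the fibers of the finite covering of $X$. This multiplies the value at $o$ by the degree of the covering, so the argument is unchanged.
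\end{proof}

\section{Applications to special classes of operators}\label{sec:operators}

\subsection{Conditions on the principal symbol}
We call a nonzero $Z\in\fk\cap\fq$ \emph{trapped} for $D$ if there is a Cartan subspace $\ft+\fa$, with $Z\in\ft\subseteq\fk$ and $\fa\subseteq\fp$, such that $p_D^0$ vanishes on $Z+\fa$. We say that $Z$ is \emph{off the walls} if its centralizer in $\fg$ equals that of a maximal abelian subspace of $\fk\cap\fq$.

\begin{Thm}\label{thm:iff}
Let $0\neq D\in\D(X)$.
\begin{enumerate}
\item[(a)] If no vector is trapped, then $D$ is solvable if and only if $D^t$ is injective on $C_c^\infty(X)$.
\item[(b)] If all trapped vectors are off the walls, then $D$ is solvable if and only if $D$ is Diophantine and $D^t$ is injective on $C_c^\infty(X)$.
\end{enumerate}
\end{Thm}
\begin{proof}
Fix $P$, and a closed cone in $\ft$ which contains no trapped vector. Let $n$ be the order of $D$. By compactness and homogeneity, for large $\Lambda$ in the corresponding cone of $i\ft^*$,
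\[
\max_{|\nu|\leq|\Lambda|}|p_D(\Lambda+\nu)|\geq c|\Lambda|^n .
\]
Hence the maximum over $|\nu|\leq1$ is bounded below by a positive constant. So (a) follows from Theorem \ref{thm:main}.

In (b), only the necessity of the Diophantine condition remains to be shown. Let $Z\in\ft$ be trapped. It has the same centralizer as a maximal abelian subspace $\ft_1$ of $\fk\cap\fq$. Then $\ft_1$ commutes with the Cartan subspace $\ft+\fa$, so $\ft_1=\ft$, and no nonzero weight of $\ft$ vanishes at $Z$. The unit vectors $Z\in\ft$ with $p_D^0|_{Z+\fa}=0$ form a compact set. Therefore the parameters in a small conic neighborhood of this set belong to some $\Xi_\kappa$, and Theorem \ref{thm:converse} applies to them. The estimate above applies to the others.
\end{proof}

\begin{Cor}\label{cor:elliptic}
Suppose that the principal symbol of $D$ has no zero on $(\fk\cap\fq)\setminus\{0\}$ and does not vanish identically on $\fp\cap\fq$. Then $D$ is solvable.
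\end{Cor}
\begin{proof}
The operator is regular and has no trapped vector.
\end{proof}

The Laplace operator of a noncompact $X$ satisfies these hypotheses. So the corollary contains the theorems of Rauch--Wigner and Chang for the spaces considered here.

In Example \ref{ex:hyp}, the operator is regular because the space is split. The trapped vectors lie on the lines $\lambda_1=\pm a\lambda_2$ of the compact Cartan subspace, and for $a>0$ they are off the walls. By Theorem \ref{thm:iff}, $D$ is solvable if and only if there is an $\ell$ such that $|j^2-a^2k^2|\geq(j+k)^{-\ell}$ for all but finitely many pairs of odd positive integers $j,k$. This gives the three cases stated there.

\begin{Rem}\label{rem:walls}
The hypothesis in Theorem \ref{thm:iff}(b) cannot simply be dropped. On $X_1\times X_1$, the operator $\Delta_1-1$ is solvable. This follows from Corollary \ref{cor:elliptic} for $X_1$, because a surjection of Fr\'echet spaces remains surjective after a completed projective tensor product with $C^\infty(X_1)$. Yet $[\Delta_1-1]_\xi=0$ for infinitely many $\xi$. We do not determine the exact condition along the walls.
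\end{Rem}

\subsection{Generic operators}
No assumption on the principal symbol is needed if the constant term is generic.

\begin{Thm}
Let $D\in\D(X)$. For all $c\in\C$ outside a set of Hausdorff dimension zero, $D-c$ is solvable and has an $H$-invariant fundamental solution.
\end{Thm}
\begin{proof}
We have $[D-c]_\xi\geq|p_D(\Lambda_\xi)-c|$. So Theorem \ref{thm:main} applies unless $c$ is one of the countably many numbers $p_D(\Lambda_\xi)$, or $c$ lies, for every $\ell$, in infinitely many of the discs with center $p_D(\Lambda_\xi)$ and radius $w_\xi(0)^{-\ell}$. Given $t>0$, the sum of the $t$-th powers of these radii converges for large $\ell$, by (F1). Hence the set of such $c$ has $t$-dimensional measure zero.
\end{proof}

\section{Applications to symmetric spaces}\label{sec:spaces}
\noindent
When the core has rank at most one, the solvability problem has the following complete answer.

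\begin{Thm}\label{thm:rankone}
Suppose that $K/(K\cap H)$ has rank at most one. Then $D\in\D(X)$ is solvable if and only if $D^t$ is injective on $C_c^\infty(X)$.
\end{Thm}
\begin{proof}
We may assume $D\neq0$. By Theorem \ref{thm:main}, it suffices to show that $D$ is Diophantine. For each $P$ with a discrete series we have $\dim\ft\leq1$. If $\ft=0$, only finitely many $\xi$ belong to $P$. Let $\dim\ft=1$. The polynomial $p_D$ is nonzero on the Cartan subspace $\ft+\fa$. So some coefficient of $p_D(\Lambda+\nu)$, as a polynomial in $\nu$, is a nonzero polynomial in the single variable $\Lambda$. It is bounded away from zero for large $|\Lambda|$, and hence so is $[D]_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spaces}]
On a split space every nonzero operator is regular, so its transpose is injective. Thus the conditions are sufficient, by Theorem \ref{thm:rankone}.

For the necessity, note that every proper affine subspace of a complexified Cartan subspace lies in the zero set of some $p_D$ with $D\neq0$. Indeed, take the product of the Weyl group translates of a nonzero affine function vanishing on it.

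If $X$ is not split, apply this to $\Lambda_\xi+\fa_{\fq,\C}^*$ for a minimal $\xi$. By Proposition \ref{prop:support}, the transpose of the resulting operator is not injective. So the operator is not solvable.

If the core has rank at least two, use the notation of Proposition \ref{prop:quasi}. Choose a character $\eta_0\in\mathcal C$ of $\exp\ft$ which is trivial on $H\cap\exp\ft$. For large $j$, the points $\Lambda_j=j\eta_0-\rho_\fg+2\rho_\fk$ are integral and lie in a closed subcone of $\mathcal C\cup\{0\}$. The spaces $\Lambda_j+\fa_\C^*$ are all contained in one affine subspace of dimension $1+\dim\fa<\dim(\ft+\fa)$. Hence there is a $D\neq0$ with $[D]_{\Lambda_j}=0$ for all $j$. By Proposition \ref{prop:quasi}, it is not solvable.
\end{proof}

Rank zero is the case of Helgason's theorem. For another illustration, the spaces $SL(p+q,\R)/SO_0(p,q)$ and $SL(p+q,\C)/SU(p,q)$ are split, and their cores are Grassmannians of rank $\min(p,q)$. So all their nonzero invariant differential operators are solvable precisely when $\min(p,q)\leq1$.

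\begin{thebibliography}{99}
\bibitem{An} N.~B. Andersen, \emph{Invariant fundamental solutions and solvability for $GL(n,\C)/U(p,q)$}, Math. Scand. 86 (2000).
\bibitem{Ba87} E.~P. van den Ban, \emph{Invariant differential operators on a semisimple symmetric space and finite multiplicities in a Plancherel formula}, Ark. Mat. 25 (1987).
\bibitem{Ba92} E.~P. van den Ban, \emph{The principal series for a reductive symmetric space II. Eisenstein integrals}, J. Funct. Anal. 109 (1992).
\bibitem{Ba05} E.~P. van den Ban, \emph{The Plancherel theorem for a reductive symmetric space}, in: Lie Theory, Progr. Math. 230, Birkh\"auser, 2005.
\bibitem{BD} E.~P. van den Ban and P. Delorme, \emph{Quelques propri\'et\'es des repr\'esentations sph\'eriques pour les espaces sym\'etriques r\'eductifs}, J. Funct. Anal. 80 (1988).
\bibitem{BS93} E.~P. van den Ban and H. Schlichtkrull, \emph{Convexity for invariant differential operators on semisimple symmetric spaces}, Compositio Math. 89 (1993), 301--313.
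\bibitem{BS97} E.~P. van den Ban and H. Schlichtkrull, \emph{The most continuous part of the Plancherel decomposition for a reductive symmetric space}, Ann. of Math. 145 (1997).
\bibitem{BS05} E.~P. van den Ban and H. Schlichtkrull, \emph{The Plancherel decomposition for a reductive symmetric space I, II}, Invent. Math. 161 (2005).
\bibitem{BR} A. Benabdallah and F. Rouvi\`ere, \emph{R\'esolubilit\'e des op\'erateurs bi-invariants sur un groupe de Lie semi-simple}, C. R. Acad. Sci. Paris 298 (1984).
\bibitem{CD} J. Carmona and P. Delorme, \emph{Base m\'eromorphe de vecteurs distributions $H$-invariants pour les s\'eries principales g\'en\'eralis\'ees d'espaces sym\'etriques r\'eductifs. \'Equation fonctionnelle}, J. Funct. Anal. 122 (1994).
\bibitem{Ch} W. Chang, \emph{Global solvability of the Laplacians on pseudo-Riemannian symmetric spaces}, J. Funct. Anal. 34 (1979).
\bibitem{De} P. Delorme, \emph{Formule de Plancherel pour les espaces sym\'etriques r\'eductifs}, Ann. of Math. 147 (1998).
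\bibitem{DM} J. Dixmier and P. Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. 102 (1978).
\bibitem{FJ} M. Flensted-Jensen, \emph{Discrete series for semisimple symmetric spaces}, Ann. of Math. 111 (1980).
\bibitem{He73} S. Helgason, \emph{The surjectivity of invariant differential operators on symmetric spaces I}, Ann. of Math. 98 (1973).
\bibitem{He84} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.
\bibitem{He08} S. Helgason, \emph{Geometric Analysis on Symmetric Spaces}, 2nd ed., Amer. Math. Soc., 2008.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{KO} T. Kobayashi and T. Oshima, \emph{Finite multiplicity theorems for induction and restriction}, Adv. Math. 248 (2013).
\bibitem{OP} G. \'Olafsson and A. Pasquale, \emph{Support properties and Holmgren's uniqueness theorem for differential operators with hyperplane singularities}, arXiv:math/0410581.
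\bibitem{OM} T. Oshima and T. Matsuki, \emph{A description of discrete series for semisimple symmetric spaces}, Adv. Stud. Pure Math. 4 (1984).
\bibitem{RW} J. Rauch and D. Wigner, \emph{Global solvability of the Casimir operator}, Ann. of Math. 103 (1976).
\bibitem{VW} D.~A. Vogan and N.~R. Wallach, \emph{Intertwining operators for real reductive groups}, Adv. Math. 82 (1990).
\bibitem{Wa} N.~R. Wallach, \emph{Real Reductive Groups II}, Academic Press, 1992.
\end{thebibliography}

\end{document}
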